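\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Zn}{\mathbb{Z}/n\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title[The sharp threshold for van der Waerden's theorem]{A Short Proof of the Sharp Threshold for van der Waerden's Theorem in Random Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Friedgut, H\`an, Person, and Schacht (2016) that the van der Waerden property has a sharp threshold in random subsets of $\Zn$. The proof works for any number of colours, and one additional argument extends it to random subsets of $\{1,\dots,n\}$.

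Like the earlier proofs, it starts from Bourgain's criterion. In place of the container method, we ask a few random elements to avoid a colour and estimate in two ways how many of these requests must be refused.
\end{abstract}

\maketitle

\section{Introduction}

Many theorems of Ramsey theory remain true when the ground set is replaced by a sparse random subset, and the density at which this starts to happen is often known up to a constant factor. For a finite set $V$, let $V_p$ be the random subset that contains each element independently with probability $p$. A \emph{threshold} for an increasing property is a function $\hat p=\hat p(n)$ such that asymptotically almost surely (a.a.s.) $V_p$ lacks the property when $p\ll\hat p$ (the \emph{$0$-statement}) and has it when $p\gg\hat p$ (the \emph{$1$-statement}). The threshold is \emph{sharp} if, for every $\eps>0$, the two statements already hold for $p\le(1-\eps)\hat p$ and $p\ge(1+\eps)\hat p$.

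Let $V$ be either $[n]=\{1,\dots,n\}$ or $\Zn$. A \emph{$k$-AP} is a set of $k$ distinct elements of $V$ of the form $\{a,a+d,\dots,a+(k-1)d\}$. The notation $S\to(k\text{-AP})_r$ means that every colouring of $S$ with $r$ colours produces a monochromatic $k$-AP. R\"odl and Ruci\'nski~\cite{RR95,RR97} located the threshold for this property.

\begin{theorem}[R\"odl \& Ruci\'nski]\label{thm:RR}
Given $k\ge3$ and $r\ge2$, there are $c_0,c_1>0$ such that $[n]_p\to(k\text{-AP})_r$ fails a.a.s.\ if $p\le c_0n^{-1/(k-1)}$ and holds a.a.s.\ if $p\ge c_1n^{-1/(k-1)}$.
\end{theorem}

Friedgut, H\`an, Person, and Schacht~\cite{FHPS} proved that the threshold is sharp for two colours in~$\Zn$. Schacht and Schulenburg~\cite{SS} adapted their method to graphs. Friedgut, Kuperwasser, Samotij, and Schacht~\cite{FKSS} developed it into a general theorem, which covers any number of colours in $\Zn$. We give a short proof of the following statement.

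\begin{theorem}\label{thm:main}
Let $k\ge3$ and $r\ge2$, and let $V=\Zn$ or $V=[n]$. There are constants $c_1>c_0>0$ and a function $c(n)$ with values in $[c_0,c_1]$ such that, for every $\eps>0$,
\[
\lim_{n\to\infty}\PP\big(V_p\to(k\text{-AP})_r\big)=
\begin{cases}
0,&\text{if } p\le(1-\eps)c(n)n^{-1/(k-1)},\\
1,&\text{if } p\ge(1+\eps)c(n)n^{-1/(k-1)}.
\end{cases}
\]
\end{theorem}

The main theorem of~\cite{FHPS} is the case $V=\Zn$ and $r=2$. The arguments of~\cite{FHPS,FKSS} need a transitive group of symmetries, and the case $V=[n]$ appears to be new. The extra step it requires is in Section~\ref{sec:interval}, which is not used for $\Zn$.

We quote three results, all of which are also used in~\cite{FHPS}: the $1$-statement of Theorem~\ref{thm:RR}, Bourgain's criterion~\cite{Fri99}, and Szemer\'edi's theorem for dense sets. The proofs in~\cite{FHPS,FKSS} sort the colourings of the random set into few classes by means of the container theorem~\cite{BMS,ST}, and then take a union bound over the classes in a second round of exposure. Here this part is replaced by two applications of the Cauchy--Schwarz inequality. We need no containers, no sparse random version of Szemer\'edi's theorem, and no exponential tail bounds.

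Several ideas are borrowed. From~\cite{FHPS} we take the use of the translates of the set given by Bourgain's criterion, and the application of Szemer\'edi's theorem to the elements whose colour is forced. Restricting the colour of an element without fixing it is a theme of~\cite{FKSS}. Comparing a restriction on one variable with the addition of random constraints goes back to~\cite{Fri99,AF} (see~\cite{Zak} for a recent instance), and variables frozen in all optimal solutions appear in the interpolation method~\cite{BGT}. Finally, our random requests resemble the pinning perturbations of~\cite{Mon,CKPZ}.

\section{Coarse thresholds and blocking sets}\label{sec:local}

From now on $k$ and $r$ are fixed, and asymptotic notation refers to $n\to\infty$, possibly along a subsequence. A colouring is \emph{proper} if no $k$-AP is monochromatic. A set is \emph{colourable} if it has a proper colouring with the colours $1,\dots,r$, and \emph{$2$-colourable} if it has one with the colours $1$ and~$2$. We write $\mu(p)$ for the probability that $V_p$ is not colourable.

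Two distinct elements of $V$ lie in at most $k^3$ common $k$-APs: there are fewer than $k^2$ choices for their positions, and then at most $k$ choices for the difference. Hence every element lies in at most $k^3n$ $k$-APs.

We use Bourgain's theorem from the appendix of~\cite{Fri99} in the following form (see~\cite{Fri05} and \cite[Section~10.5]{OD}). It assumes no symmetry.

\begin{theorem}[Bourgain]\label{thm:Bourgain}
For all $C,\tau>0$ there are $K,\alpha,p_0>0$ with the following property. Let $\cA$ be an increasing family of subsets of a finite set $V$, and suppose that $0<p\le p_0$ satisfies
\[
\tau\le\PP(V_p\in\cA)\le1-\tau\qquad\text{and}\qquad p\,\frac{d}{dp}\PP(V_p\in\cA)\le C.
\]
Call a set $B\subseteq V$ a booster if $|B|\le K$ and $\PP(V_p\cup B\in\cA)\ge\PP(V_p\in\cA)+\alpha$. Then $V_p$ contains a booster with probability at least $\alpha$.
\end{theorem}

The next lemma provides a $2$-colourable booster and the constant $c_0$. It is known (see~\cite{RR97,FKSS}). We prove both parts at once by a variant of the usual exploration argument (compare~\cite{NS}).

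\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}
\item[(a)] If $K$ is fixed and $p=O(n^{-1/(k-1)})$, then a.a.s.\ every subset of $V_p$ of size at most $K$ is $2$-colourable.
\item[(b)] There is $c_0>0$ such that $V_p$ is a.a.s.\ $2$-colourable for $p\le c_0n^{-1/(k-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W\subseteq V$ be a minimal set that is not $2$-colourable. We grow $W$ from a single element, adding in each step a $k$-AP $P\subseteq W$ that meets the current set $U$ and is not contained in it. Such a $P$ exists while $U\ne W$, since otherwise $U$ and $W\setminus U$ could be coloured separately. The step is \emph{loose} if $|P\cap U|=1$ and \emph{tight} otherwise. Number the elements in order of appearance, breaking ties by a fixed order on $V$. We take a tight step whenever possible, and otherwise a loose step attached at the element with the least possible number. If two $k$-APs in $W$ share at least two elements, we use one of them in the first step, so that the second step is tight.

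We claim that the tight steps add at least $k-1$ elements in total. Suppose not. Let $U$ be the set just before the last loose step, and let $R=W\setminus U$. Then $|R|\le2k-3$, with equality only if no tight step precedes the last loose step. No tight step was available at $U$, so every $k$-AP in $W$ that meets $R$ has at least $k-1$ elements in $R$. Fix a proper $2$-colouring of $U$. If $|R|\le2k-4$, we can extend it properly to $W$ by using each colour at most $k-2$ times on $R$. Hence $|R|=2k-3$.

Fix $A\subseteq R$ of size $k-1$. For $i\in\{1,2\}$, give colour $i$ to $A$ and the other colour to $R\setminus A$. A monochromatic $k$-AP must appear, and it has the form $A\cup\{u_i\}$ with $u_i\in U$ of colour $i$. These two $k$-APs share $k-1\ge2$ elements, so the second step was tight. As $|U|\ge2$, the last loose step is not the first step, and so it comes after a tight step. This contradiction proves the claim.

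Now stop the process as soon as the tight steps have added at least $k-1$ elements. The resulting sequence has $s\ge1$ loose steps and at most $k-1$ tight steps. It covers at least $(k-1)s+k$ and at most $m=k(s+k)$ elements. We count such sequences in $V$ for a given $s$. There are $n$ choices for the first element, at most $2^{s+k}$ for the pattern of loose and tight steps, and at most $k^3m^2$ for each tight step. The numbers of the elements at which the loose steps are attached form a non-decreasing sequence, for which there are at most $2^{m+s}$ choices. Each loose step then has at most $k^3n$ choices. This gives at most $n(Dn)^s$ sequences for some $D=D(k)$, and the expected number of them inside $V_p$ is at most
\[
np^k\,(Dnp^{k-1})^s.
\]
Since $np^k=o(1)$, summing over $s\le K$ proves (a). Summing over all $s$ proves (b), provided that $Dc_0^{k-1}\le1/2$.
\end{proof}

We now describe how a small set $X\subseteq V$ constrains the colourings of another set $S$. Let $\overline X$ be the union of $X$ and all $k$-APs with at least two elements in $X$, and let
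\[
\cL(X)=\{P\setminus X\colon P\text{ is a $k$-AP and }|P\cap X|=1\},\qquad
\cL(X,S)=\{A\in\cL(X)\colon A\subseteq S\}.
\]
A proper colouring of $S$ with the colours $1,\dots,r$ is \emph{$X$-safe} if no member of $\cL(X,S)$ is monochromatic in colour $1$ or in colour $2$. We say that $X$ \emph{blocks} $S$ if $S$ is colourable but has no $X$-safe colouring.

\begin{fact}\label{fact:link}
Let $|X|=O(1)$ and $p=\Theta(n^{-1/(k-1)})$. The following hold uniformly in $X$.
\begin{enumerate}
\item[(a)] We have $|\overline X|=O(1)$ and $|\cL(X)|=O(n)$, and every element lies in $O(1)$ members of $\cL(X)$.
\item[(b)] We have $\EE|\cL(X,V_p)|=O(1)$, and a.a.s.\ the members of $\cL(X,V_p)$ are pairwise disjoint.
\item[(c)] If $S\cap\overline X=\emptyset$, then an $X$-safe colouring of $S$ and a proper $2$-colouring of $X$ together form a proper colouring of $S\cup X$.
\end{enumerate}
\end{fact}

\begin{proof}
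Part (a) holds because two elements lie in $O(1)$ common $k$-APs. By (a), the expected size of $\cL(X,V_p)$ is $O(np^{k-1})=O(1)$, and the expected number of pairs of distinct intersecting members is $O(np^k)=o(1)$. In (c), a $k$-AP in $S\cup X$ that meets both sets consists of a member of $\cL(X,S)$ and one element of $X$, and the latter has colour $1$ or $2$.
\end{proof}

\begin{cor}\label{cor:block}
Suppose that $p=\Theta(n^{-1/(k-1)})$, that $\mu(p)$ is bounded away from $0$ and $1$, and that $p\mu'(p)=O(1)$. Then some set $B$ of size $O(1)$ blocks $V_p$ with probability $\Omega(1)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:Bourgain} to the family of sets that are not colourable. By Lemma~\ref{lem:local}(a), for large $n$ some booster $B$ is $2$-colourable. With probability at least $\alpha-O(p)$, the set $V_p$ is colourable and disjoint from $\overline B$, while $V_p\cup B$ is not colourable. In this case $B$ blocks $V_p$ by Fact~\ref{fact:link}(c).
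\end{proof}

\section{The key lemmas and the proof of Theorem~\ref{thm:main}}

\subsection{Outline}
We ask a random $o(1)$-fraction of the elements of $Z=V_p$ to avoid colour $1$, and another such fraction to avoid colour $2$. The \emph{cost} of $Z$ is the least number of requests that a proper colouring has to violate.

The cost increases with $Z$ and is much smaller than $|Z|$. So for a typical $p$, adding a random element rarely raises it, and we show that the same is true of a random $k$-AP. By Szemer\'edi's theorem, few elements can then have their colour forced by the optimal colourings. It follows that almost all requests can be granted.

If the threshold is not sharp, we can choose such a $p$ for which Corollary~\ref{cor:block} applies as well. Then, with probability $\Omega(1)$, linearly many translates of $B$ block $Z$. Around some of them the requests happen to ask for a safe colouring, and at each of these a request is violated. These translates are numerous and evenly distributed, so a constant fraction of the requests is violated on average. This is the desired contradiction.

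\subsection{The lemmas}
Put $\delta=1/\log n$. Let $\omega\colon V\to\{0,1,2\}$ be a random function with independent values, where
\[
\PP(\omega(v)=1)=\PP(\omega(v)=2)=\delta.
\]
An element $v$ is \emph{marked} if $\omega(v)\ne0$, and a colouring $\varphi$ \emph{violates} $v$ if $\varphi(v)=\omega(v)$. For a colourable set $S$, let $f(S)$ be the least number of elements violated by a proper colouring of $S$ with the colours $1,\dots,r$. Colourings that attain this minimum are \emph{optimal}. If $S$ is not colourable, let $f(S)$ be one more than the number of marked elements of $S$.

Thus $f(S)\le f(S')$ whenever $S\subseteq S'$, and the inequality is strict if $S$ is colourable and $S'$ is not.

In the three lemmas below, $p=\Theta(n^{-1/(k-1)})$ and $Z=V_p$ is independent of $\omega$. If $Z$ is colourable, we fix an optimal colouring of $Z$ and let $T$ be the set of elements it violates. Otherwise we put $T=\emptyset$.

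\begin{lemma}\label{lem:small}
If $\sum_{v\in V}\PP\big(f(Z\cup\{v\})>f(Z)\big)=o(n)$, then $\EE|T|=o(\delta pn)$.
\end{lemma}

Lemma~\ref{lem:small} is proved in Section~\ref{sec:small}. For the opposite estimate, call a random subset of $V$ \emph{spread} if its size is bounded by a constant and it contains each element with probability $O(1/n)$, uniformly over the elements.

\begin{lemma}\label{lem:large}
If a spread random set, independent of $Z$, blocks $Z$ with probability $\Omega(1)$, then $\EE|T|=\Omega(\delta pn)$.
\end{lemma}

Lemma~\ref{lem:large} is proved in Section~\ref{sec:large}. The last lemma connects it with Corollary~\ref{cor:block}.

\begin{lemma}\label{lem:spread}
If a fixed set $B$ of size $O(1)$ blocks $Z$ with probability $\Omega(1)$, then so does some spread random set that is independent of $Z$.
\end{lemma}

For $V=\Zn$ this is immediate from translation invariance: take $B+x$ with $x$ uniformly random. The case $V=[n]$ is treated in Section~\ref{sec:interval}.

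\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c_0$ from Lemma~\ref{lem:local}(b) and $c_1$ from Theorem~\ref{thm:RR}. The $1$-statement of Theorem~\ref{thm:RR} also holds in $\Zn$, because a $k$-AP in $[n]$ remains a $k$-AP modulo $n$. Hence for large $n$ there is $c(n)\in(c_0,c_1)$ such that $\hat p=c(n)n^{-1/(k-1)}$ satisfies $\mu(\hat p)=1/2$. For the remaining $n$ put $c(n)=c_0$.

Suppose that the conclusion fails for some $\eps\in(0,1)$. Since $\mu$ is increasing, there is $\tau>0$ such that, for infinitely many $n$ and some $q\in\{(1-\eps)\hat p,\hat p\}$,
\[
\tau\le\mu(p)\le1-\tau\qquad\text{for all }p\in[q,(1+\eps)q].
\]
We consider only these $n$. Both terms of
\[
g(p)=\mu(p)+\frac{\EE f(V_p)}{\delta qn}
\]
are non-decreasing polynomials in $p\in[0,1]$. As $\EE f(V_p)\le1+2\delta pn$, we have $0\le g\le6$ on $[q,(1+\eps)q]$ for large $n$. The mean value theorem gives a point $p$ in this interval with $g'(p)\le6/(\eps q)$. Let $Z=V_p$.

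The function $f$ is increasing and integer-valued, so Russo's formula gives
\[
\sum_{v\in V}\PP\big(f(Z\cup\{v\})>f(Z)\big)
\le\sum_{v\in V}\EE\big[f(Z\cup\{v\})-f(Z\setminus\{v\})\big]
=\frac{d}{dp}\EE f(V_p)\le\frac{6\delta n}{\eps}=o(n).
\]
Thus $\EE|T|=o(\delta pn)$ by Lemma~\ref{lem:small}. On the other hand $p\mu'(p)\le12/\eps$, so Corollary~\ref{cor:block} and Lemmas~\ref{lem:spread} and~\ref{lem:large} give $\EE|T|=\Omega(\delta pn)$, a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{lem:small}}\label{sec:small}

We need Szemer\'edi's theorem~\cite{Sz} in the counting form given by the averaging argument of Varnavides~\cite{Var}. The statement for $\Zn$ follows from that for $[n]$.

\begin{theorem}[Szemer\'edi]\label{thm:Sz}
For every $k\ge3$ and $\beta>0$ there is $\gamma>0$ such that, for large $n$, every subset of $V$ of size at least $\beta n$ contains at least $\gamma n^2$ $k$-APs.
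\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Below, $P$ and $P'$ range over the $k$-APs in $V$. We first show that
\begin{equation}\label{eq:AP}
\sum_P\PP\big(f(Z\cup P)>f(Z)\big)=o(n^2).
\end{equation}
Let $J_v(S)$ be the indicator of $f(S\cup\{v\})>f(S)$. If $f(Z\cup P)>f(Z)$, then adding the elements of $P$ one at a time shows that $J_v(Z\cup Q)=1$ for some $v\in P$ and $Q\subseteq P\setminus\{v\}$. The set $Z\cup Q$ is distributed as $Z$ conditioned on $Q\subseteq Z$. Hence the sum in~\eqref{eq:AP} is at most $\sum_v\EE[J_v(Z)Y_v]$, where
\[
Y_v=\sum_{P\ni v}\ \sum_{Q\subseteq P\setminus\{v\}}p^{-|Q|}\,\mathbf 1[Q\subseteq Z].
\]
Of the $O(n^2)$ pairs $P,P'$ containing $v$, only $O(n)$ have a second common element. Therefore
\[
\EE Y_v^2=\sum_{P,P'\ni v}\ \sum_{\substack{Q\subseteq P\setminus\{v\}\\ Q'\subseteq P'\setminus\{v\}}}p^{-|Q\cap Q'|}=O\big(n^2+np^{-(k-1)}\big)=O(n^2).
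\]
By assumption $\sum_v\EE J_v(Z)=o(n)$, so the Cauchy--Schwarz inequality gives
\[
\sum_v\EE[J_v(Z)Y_v]\le\Big(\sum_v\EE J_v(Z)\Big)^{1/2}\Big(\sum_v\EE Y_v^2\Big)^{1/2}=o(n^2),
\]
which proves~\eqref{eq:AP}.

Next we show that few elements have a forced colour. For $i\in\{1,2\}$ and a colourable set $S$, let $F_i(S)$ be the set of those $v\in V\setminus S$ for which no optimal colouring of $S$ extends to a proper colouring of $S\cup\{v\}$ that gives $v$ a colour other than $i$. If $S$ is not colourable, put $F_i(S)=\emptyset$.

Every $k$-AP $P\subseteq F_i(Z)$ satisfies $f(Z\cup P)>f(Z)$. Indeed, otherwise $Z\cup P$ is colourable, and an optimal colouring of it restricts to an optimal colouring of $Z$. By the definition of $F_i(Z)$ it gives colour $i$ to all of $P$, which is impossible. So by~\eqref{eq:AP} the expected number of $k$-APs in $F_i(Z)$ is $o(n^2)$. Theorem~\ref{thm:Sz} and Markov's inequality yield $\PP(|F_i(Z)|\ge\beta n)=o(1)$ for every fixed $\beta>0$. That is, $\EE|F_i(Z)|=o(n)$.

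Finally, let $v\in T$ and $i=\omega(v)$. Deleting $v$ saves a violation, so $f(Z\setminus\{v\})<f(Z)$. Hence $v\in F_i(Z\setminus\{v\})$, since otherwise an optimal colouring of $Z\setminus\{v\}$ would extend to $Z$ at no cost. For fixed $v$ and $i$, the event $v\in F_i(Z\setminus\{v\})$ depends neither on $\omega(v)$ nor on whether $v\in Z$. Consequently
\[
\EE|T|\le\sum_{i=1}^2\sum_{v\in V}\delta p\,\PP\big(v\in F_i(Z\setminus\{v\})\big)
=\frac{\delta p}{1-p}\sum_{i=1}^2\EE|F_i(Z)|=o(\delta pn).\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:large}}\label{sec:large}

We give weights to the blocking sets around which $\omega$ asks for a safe colouring, and show that $T$ must be large to account for all of this weight.

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Let $\pi$ be the distribution of the spread set, and let $X$ and $X'$ range over its support. Call $X$ \emph{good} if it blocks $Z$ and $\cL(X,Z)$ consists of at most $L$ pairwise disjoint sets. This event depends only on $Z$. By Fact~\ref{fact:link}(b) and Markov's inequality, we can fix the constant $L$ so that
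\begin{equation}\label{eq:good}
\sum_X\pi(X)\,\PP(X\text{ is good})=\Omega(1).
\end{equation}

For a good $X$, label the first two elements of each member of $\cL(X,Z)$, in a fixed order on $V$, by $1$ and $2$. Let $N_X$ be the set of labelled elements, so that $|N_X|\le2L$. If $X$ is not good, put $N_X=\emptyset$. Define
\[
w_X=\begin{cases}
\delta^{-|N_X|},&\text{if $X$ is good and $\omega$ agrees with the labels on $N_X$},\\
0,&\text{otherwise},
\end{cases}
\qquad
h(v)=\sum_{X\colon v\in N_X}\pi(X)w_X.
\]
Note that $\EE w_X=\PP(X\text{ is good})$. If $X$ is good, every proper colouring of $Z$ makes some member of $\cL(X,Z)$ monochromatic in colour $1$ or $2$, and so it gives some element of $N_X$ the colour equal to its label. Hence $N_X$ meets $T$ whenever $w_X>0$. By~\eqref{eq:good} and the Cauchy--Schwarz inequality,
\[
\Omega(1)=\EE\sum_X\pi(X)w_X\le\EE\sum_{v\in T}h(v)\le\big(\EE|T|\big)^{1/2}\Big(\EE\sum_{v\in V}h(v)^2\Big)^{1/2}.
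\]
It therefore suffices to show that $\EE\sum_vh(v)^2=O(1/(\delta pn))$.

We have $\EE[w_Xw_{X'}\mid Z]\le\delta^{-|N_X\cap N_{X'}|}$, and so
\begin{equation}\label{eq:second}
\EE\sum_{v\in V}h(v)^2=\sum_{X,X'}\pi(X)\pi(X')\,\EE\big[|N_X\cap N_{X'}|\,w_Xw_{X'}\big]\le\delta^{-1}M_1+2L\delta^{-2L}M_2,
\end{equation}
where
\[
M_j=\sum_{X,X'}\pi(X)\pi(X')\,\PP\big(|N_X\cap N_{X'}|\ge j\big).
\]

We claim that $M_j=O(1/n+p^{j(k-2)})$ for $j\in\{1,2\}$. Fix $X$. If $|N_X\cap N_{X'}|\ge j$, then $|U\cap N_{X'}|\ge j$ for some $U\subseteq Z$ that is a member of $\cL(X)$ or a union of two disjoint members. The sum of $\PP(U\subseteq Z)$ over all sets $U$ of these two forms is $O(np^{k-1}+n^2p^{2k-2})=O(1)$. So it is enough to show, for each such $U$, that
\[
\sum_{X'}\pi(X')\,\PP\big(|U\cap N_{X'}|\ge j\ \big|\ U\subseteq Z\big)=O\big(1/n+p^{j(k-2)}\big).
\]
Since $\pi$ is spread, the sets $X'$ that meet $\overline U$ contribute $O(1/n)$. For any other $X'$, each member of $\cL(X')$ has at most one element in $U$, and by Fact~\ref{fact:link}(a) only $O(1)$ members meet $U$. If $|U\cap N_{X'}|\ge j$, then $X'$ is good, so $Z$ contains $j$ pairwise disjoint sets among these $O(1)$ members. Each of them has $k-2$ elements outside $U$, so the conditional probability is $O(p^{j(k-2)})$. This proves the claim.

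Since $p^{k-1}=\Theta(1/n)$ and $2(k-2)\ge k-1$, we obtain $M_1=O(1/(pn))$ and $M_2=O(1/n)$. As $\delta^{-2L}=(\log n)^{2L}=o(1/p)$, the right-hand side of~\eqref{eq:second} is $O(1/(\delta pn))$.
\end{proof}

The proof of Theorem~\ref{thm:main} for $\Zn$ is now complete.

\section{Proof of Lemma~\ref{lem:spread} for the interval}\label{sec:interval}

In $[n]$ we cannot translate $B$. Instead we replace it by a few random members of $\cL(B)$.

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
For an integer $\ell$, let $\cS$ be the family of sets $S$ such that $B$ blocks $S$ and $\cL(B,S)$ consists of exactly $\ell$ pairwise disjoint sets. By Fact~\ref{fact:link}(b) and the pigeonhole principle, we can choose $\ell=O(1)$ with $\PP(Z\in\cS)=\Omega(1)$. The definition of blocking forces $\ell\ge1$. Hence $|\cL(B)|p^{k-1}=\Omega(1)$, and so $|\cL(B)|=\Theta(n)$.

Choose $A_1,\dots,A_\ell\in\cL(B)$ uniformly at random, independently of each other and of $Z$, and let $X$ be their union. By Fact~\ref{fact:link}(a) each $A_i$ is spread, and so is $X$. We first show that, with probability $\Omega(1)$,
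\begin{equation}\label{eq:swap}
Z\cup X\in\cS\qquad\text{and}\qquad\cL(B,Z\cup X)=\{A_1,\dots,A_\ell\}.
\end{equation}
For $S\in\cS$, consider the event that $\{A_1,\dots,A_\ell\}=\cL(B,S)$ and $Z=S\setminus\bigcup\cL(B,S)$. Its probability is at least
\[
|\cL(B)|^{-\ell}\Big(\frac{1-p}{p}\Big)^{(k-1)\ell}\,\PP(Z=S)=\Omega\big(\PP(Z=S)\big).
\]
On this event $Z\cup X=S$. So these events are disjoint and imply~\eqref{eq:swap}, and summing over $S\in\cS$ gives the required bound.

By independence, a.a.s.\ $Z\cap\overline X=\emptyset$, and a.a.s.\ each $A_i$ is disjoint from $\overline{X_i}$, where $X_i=\bigcup_{j\ne i}A_j$. In the latter case $X$ contains no $k$-AP. Indeed, such a progression would meet at least two of the disjoint sets $A_i$. If $A_i$ is the one with the smallest non-empty intersection, then the progression has at least $\lceil k/2\rceil\ge2$ elements in $X_i$, so it lies in $\overline{X_i}$ and cannot meet $A_i$.

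Suppose that these two events and~\eqref{eq:swap} all hold, which happens with probability $\Omega(1)$. Then $Z$ is colourable, being a subset of a member of $\cS$. Colour $X$ with the colours $1$ and $2$ so that each $A_i$ receives both. If $Z$ had an $X$-safe colouring, then by Fact~\ref{fact:link}(c) the two colourings together would form a proper colouring of $Z\cup X$. By~\eqref{eq:swap} this colouring would be $B$-safe, although $B$ blocks $Z\cup X$. Hence $X$ blocks $Z$.
\end{proof}

\end{document}
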